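# Propagation of singularities inside the wave front set of a unitary representation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manchon's propagation theorem for distribution vectors assumes that the imaginary part of the principal symbol is nonnegative on a full neighbourhood of a bicharacteristic in $\mathfrak g^*$. For every irreducible unitary representation of a connected reductive group, we show that the sign is needed only on Howe's wave front set, which is in general a singular subset of the nilpotent cone. The main step is a sharp Gårding inequality for symbols that are nonnegative only on that set. The propagation theorem loses one derivative. We prove that this loss is optimal in every representation, which corrects the Sobolev exponent in Manchon's statement.

## 1. Introduction

### Setting

Let $(\pi,\mathcal H)$ be a unitary representation of a connected Lie group $G$ of dimension $n$. Let $\mathcal H^s$ be its Sobolev spaces, with norms $\|\cdot\|_s$, and put $\dot{\mathfrak g}^*=\mathfrak g^*\setminus0$. The class $S^m$ consists of the smooth functions on $\mathfrak g^*$ with $|\partial^\alpha p|\le C_\alpha\langle\xi\rangle^{m-|\alpha|}$. Writing $p(\xi)=\int\check p(x)e^{i\langle\xi,x\rangle}dx$, set
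$$\operatorname{Op}(p)=\int_{\mathfrak g}\kappa(x)\check p(x)\pi(\exp x)\,dx,$$
where $\kappa$ is a real even cutoff with small support, equal to $1$ near $0$. Up to $\xi\mapsto-\xi$ and smoothing operators, this is the quantization of [M].

We say that $p\in S^m$ has *principal symbol* $p_m$ if $p_m$ is smooth and homogeneous of degree $m$ on $\dot{\mathfrak g}^*$, and $p-p_m$ satisfies the $S^{m-1}$ estimates for $|\xi|\ge1$. Put
$$H_ab=\{a,b\}=\langle\xi,[da,db]\rangle .$$
A *null bicharacteristic* of $a$ is an integral curve of $H_a$ on which $a=0$.

For $u\in\mathcal H^{-\infty}$, a point $\xi\ne0$ lies outside $WF_s(u)$ if $\operatorname{Op}(q)u\in\mathcal H^s$ for some $q\in S^0$ elliptic at $\xi$. Taking $s=\infty$ defines $WF(u)$. Similarly, $\xi$ lies outside $W=W_\pi$ if some such $\operatorname{Op}(q)$ is smoothing. The set $W$ is a closed invariant cone in $\dot{\mathfrak g}^*$ and contains every $WF(u)$. Up to sign convention, it is Howe's wave front set of $\pi$ ([Ho]; [M, Prop. II.4.3]).

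If $\mathfrak g$ is reductive, let $\mathcal N\subset\mathfrak g^*$ be the nilpotent cone and put
$$\Omega=\dot{\mathfrak g}^*\setminus\overline{W\setminus\mathcal N}.$$
This is an open invariant cone. **If $\pi$ is irreducible, then $W\subset\mathcal N$ and $\Omega=\dot{\mathfrak g}^*$.** Indeed, if $I$ is a homogeneous invariant polynomial of positive degree, then $\operatorname{Op}(I)$ is a scalar, so $I$ vanishes on $W$.

### Previous results

Manchon's main theorem [M, Thm. III.3.1] concerns a null bicharacteristic $\gamma$ of $\operatorname{Re}p_m$, with $\operatorname{Im}p_m\ge0$ on a full neighbourhood of $\gamma$. It states that if $\operatorname{Op}(p)u$ is microlocally in $\mathcal H^s$ along $\gamma$, then $\mathcal H^{s+m-\delta}$ regularity of $u$ propagates along $\gamma$, for $0<\delta<1/2$. The proof uses a Gårding inequality with gain $1/2-\varepsilon$ for symbols nonnegative on all of $\mathfrak g^*$ [M, Thm. III.2.1]. Strongly elliptic operators had been treated in [BGJR].

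The classical sharp Gårding inequality [H1, LN] and Hörmander's propagation theorem [H2] can be applied to the vector-valued distribution $g\mapsto\pi(g)u$. They give gain $1$ and loss $1$, again under sign conditions on open subsets of $\mathfrak g^*$. I therefore regard parts (a) of Theorems 1 and 2 below as essentially known.

For reductive groups, Nelson and Venkatesh [NV, §10] show that symbols supported away from the locus of the infinitesimal character act negligibly. Nelson [N, Thm. 15.1] refines this near regular elements. Some representations have a pseudodifferential model on a smooth phase space, for example the principal series and the oscillator representation, and there the classical theorems apply in the model. I know of no earlier result that needs a sign only on $W$ for general irreducible $\pi$.

### New results

**Theorem 1 (propagation).** *Let $p\in S^m$ have principal symbol $a+ib$, with $a,b$ real, and let $P=\operatorname{Op}(p)$. Let $\gamma:[t_0,t_1]\to\dot{\mathfrak g}^*$ be a null bicharacteristic of $a$. Suppose that $\gamma$ has a neighbourhood $U$ satisfying one of the following:*

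*(a) $b\ge0$ on $U$;*

*(b) $\mathfrak g$ is reductive, $U\subset\Omega$ (automatic if $\pi$ is irreducible), and $b\ge0$ on $U\cap W$.*

*Let $s\in\mathbb R$ and $u\in\mathcal H^{-\infty}$. If $\gamma\cap WF_s(Pu)=\emptyset$ and $\gamma(t_1)\notin WF_{s+m-1}(u)$, then $\gamma\cap WF_{s+m-1}(u)=\emptyset$.*

The field $H_a$ is tangent to the coadjoint orbits, and on each orbit it depends only on the restriction of $a$. For irreducible representations of reductive groups, the conditions on the symbol thus involve only $p_m|_W$.

**Theorem 2 (sharp Gårding inequality).** *Let $p\in S^m$ be real. Assume one of the following:*

*(a) $p\ge0$ on $\mathfrak g^*$;*

*(b) $\mathfrak g$ is reductive, $p$ is supported in a fixed closed cone contained in $\Omega\cup\{0\}$ (automatic if $\pi$ is irreducible), and $p\ge0$ on $W$.*

*Then*
$$\langle\operatorname{Op}(p)u,u\rangle\ge-C\|u\|^2_{(m-1)/2}\qquad(u\in\mathcal H^\infty),$$
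*uniformly for $p$ in bounded subsets of $S^m$.*

**Corollary 3.** *Let $\mathfrak g$ be reductive and $W\subset\mathcal N$. Let $P=\operatorname{Op}(p)$ have principal symbol $p_m$. The following are equivalent:*

1. *$\operatorname{Re}p_m\ge0$ on $W$;*
2. *$\operatorname{Re}\langle Pu,u\rangle\ge-C\|u\|^2_{(m-1)/2}$ on $\mathcal H^\infty$;*
3. *$\operatorname{Re}\langle Pu,u\rangle\ge-C\|u\|^2_{(m-\varepsilon)/2}$ on $\mathcal H^\infty$, for some $\varepsilon>0$.*

*Moreover, for each $s$, the operator $P$ is bounded from $\mathcal H^s$ to $\mathcal H^{s-m+1}$ if and only if $p_m|_W=0$.*

**Theorem 4 (the loss is optimal).** *Let $G$ and $\pi$ be arbitrary, and let $P=\operatorname{Op}(p)$ have real principal symbol $a$ of degree $m$. Let $\gamma:[t_0,t_1]\to W$ be a null bicharacteristic of $a$ whose endpoints lie on different rays. For every $s$ and every $\delta<1$ there is $u\in\mathcal H^{-\infty}$ with*
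$$Pu\in\mathcal H^s,\qquad\gamma(t_1)\notin WF(u),\qquad\gamma(t_0)\in WF_{s+m-\delta}(u).$$

Such curves exist (§8). Hence the range $0<\delta<1/2$ in the arXiv version of [M, Thm. III.3.1] is incorrect, and the right endpoint is $\delta=1$. The proof there normalizes $a$ to order $\delta$. It then needs $a_0\in S^0$ with $\{a,a_0\}=1$ on a cone, although this bracket has order $\delta-1<0$.

Section 8 also shows that Theorem 1(b) fails for irreducible representations of nilpotent groups, that it fails without the condition $U\subset\Omega$, and that $W$ cannot be replaced by the closure of the orbit containing $\gamma$.

### Method

We prove Theorem 2(b) by descending induction on nilpotent orbits. A wave packet argument freezes the variables along an orbit and leaves a function on the Slodowy slice. Conjugation by one element of $G$ then contracts the slice by a factor of at least two while doubling the semiclassical parameter. We iterate this step, and the errors form a geometric series.

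The freezing lemma adapts the ideas of [LN, CF]. The localization lemma is a form of the IMS formula from Schrödinger operator theory. The contraction is the standard action on the slice [S, GG]. Section 6 follows Hörmander's positive commutator method [H2].

## 2. The calculus

We use the following facts from [M1] and [M, Props. I.1.1, I.1.2, II.2.1 and §II.3]; see also [NV].

**(C1)** The map $\operatorname{Op}:S^m\to B(\mathcal H^s,\mathcal H^{s-m})$ is continuous, and $\operatorname{Op}(\bar p)$ is the formal adjoint of $\operatorname{Op}(p)$. On polynomials, $\operatorname{Op}$ is symmetrization, with $\operatorname{Op}(\langle\cdot,X\rangle)=-i\,d\pi(X)$.

**(C2)** Let $p\in S^m$ and $q\in S^{m'}$. Modulo smoothing operators, $\operatorname{Op}(p)\operatorname{Op}(q)$ has a symbol with a bidifferential expansion
$$pq+\tfrac1{2i}\{p,q\}+\cdots.$$
The remainder after $N$ terms has order $m+m'-N$, uniformly for $p,q$ in bounded sets.

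**(C3)** Microlocal parametrices give the usual consequences. For $q\in S^k$ we have $WF_{s-k}(\operatorname{Op}(q)u)\subset WF_s(u)$, with equality on the elliptic set of $q$. Now let $q$ range over a bounded subset of $S^k$, with supports in a fixed closed cone. If the cone misses $WF_s(u)$, then $\operatorname{Op}(q)u$ is bounded in $\mathcal H^{s-k}$. If it misses $W$, then $\operatorname{Op}(q)$ is uniformly smoothing.

For $f\in\mathbb C+C_c^\infty(\dot{\mathfrak g}^*)$ and $0<h\le1$, put
$$f_h(\xi)=f(h\xi),\qquad\operatorname{Op}_h(f)=\int\check f(x)\pi(\exp hx)\,dx .$$
We write $\|f\|_*$ for a $C^N$ norm with $N$ sufficiently large. Compactly supported symbols have supports in fixed compact sets. The constants $C$ and $N$ may depend on those sets and on fixed cutoffs, but not on $h$ or on the varying symbols.

Rapid decay of $\check f$ gives $\|\operatorname{Op}_h(f)\|\le C\|f\|_*$ and $\|\operatorname{Op}_h(f)-\operatorname{Op}(f_h)\|=O(h^\infty)$. For compactly supported $f$, the family $h^{-k}f_h$ is bounded in $S^k$ for every real $k$. Thus (C2) gives, in operator norm,
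$$\operatorname{Op}_h(f)\operatorname{Op}_h(g)=\operatorname{Op}_h\big(fg+\tfrac h{2i}\{f,g\}\big)+O(h^2\|f\|_*\|g\|_*).\tag{1}$$

For real $f$ define
$$\ell_h(f)=\min\{c\ge0:\operatorname{Op}_h(f)\ge-c\}.$$
This is subadditive and at most $C\|f\|_*$. Since $\operatorname{Op}_h$ has no cutoff, we have the exact identities
$$\ell_h(f\circ\operatorname{Ad}^*g)=\ell_h(f),\qquad\ell_{2h}\big(f(\cdot/2)\big)=\ell_h(f).\tag{2}$$

**Lemma 5.** *(i) If $f\in C_c^\infty(\dot{\mathfrak g}^*\setminus W)$, then $\|\operatorname{Op}_h(f)\|\le Ch\|f\|_*$.*

*(ii) If $\chi\in C_c^\infty(\dot{\mathfrak g}^*)$ equals $1$ near $\xi_0$ and $\|\operatorname{Op}_h(\chi)\|=O(h^\varepsilon)$ for some $\varepsilon>0$, then $\xi_0\notin W$.*

*Proof.* For (i), apply (C3) to $h^{-1}f_h$.

For (ii), take $f\ge0$ supported in the interior of $\{\chi=1\}$, with $f(\xi_0)>0$. By (C2), for every $M$,
$$\operatorname{Op}(f_h)=\operatorname{Op}(f_h)\operatorname{Op}(\chi_h)^M\operatorname{Op}(\chi_h)+O(h^\infty)$$
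between any two Sobolev spaces. The norm of this operator from $\mathcal H^{-N}$ to $\mathcal H^N$ is $O(h^{M\varepsilon-2N})$, hence $O(h^\infty)$. The symbol $q=\int_0^1f_h\,dh/h\in S^0$ is elliptic at $\xi_0$, and $\operatorname{Op}(q)$ is smoothing. ∎

## 3. Two positivity lemmas

In this section $G$ is arbitrary. The power $h^2$ in the first lemma is what will make the errors summable.

**Lemma 6 (localization).** *Let $K\subset\dot{\mathfrak g}^*$ be compact and covered by finitely many open sets $U_j\subset\dot{\mathfrak g}^*$. Fix real $\vartheta_j\in C^\infty(U_j)$. Suppose $f,f_j\in C_c^\infty(\dot{\mathfrak g}^*)$ are real, $\operatorname{supp}f\subset K$, and $f=(\sin^2\vartheta_j)f_j$ on $U_j$. Then*
$$\ell_h(f)\le\max_j\ell_h(f_j)+Ch^2\max_j\|f_j\|_* .$$

*Proof.* Choose real $\theta_j\in C_c^\infty(U_j)$, and a real $\theta_\infty\in1+C_c^\infty(\dot{\mathfrak g}^*)$ vanishing on $K$, with $\theta_\infty^2+\sum\theta_j^2=1$. Put $\alpha_j=\theta_j\sin\vartheta_j$ and $A_j=\operatorname{Op}_h(\alpha_j)$. Then $f=\sum\alpha_j^2f_j$. The terms of order $h$ in (1) cancel in a symmetric product, so
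$$\operatorname{Op}_h(f)=\sum A_j\operatorname{Op}_h(f_j)A_j+O(h^2\max\|f_j\|_*).$$
The squares of the functions $\alpha_j$, $\theta_j\cos\vartheta_j$ and $\theta_\infty$ sum to $1$. Hence (1) also gives $\sum A_j^2\le1+Ch^2$. Since $\ell_h(f_j)\le C\|f_j\|_*$, the claim follows. ∎

**Lemma 7 (freezing).** *Let $Q\in C_c^\infty(\dot{\mathfrak g}^*\times\dot{\mathfrak g}^*)$ be real, and put $f(\xi)=Q(\xi,\xi)$. Then*
$$\ell_h(f)\le\sup_\eta\ell_h\big(Q(\eta,\cdot)\big)+Ch\|Q\|_* .$$

*Proof.* We may assume that $h$ is small. Fix a real even $w\in C_c^\infty(\{|z|<1\})$ with $\int w^2=1$. Put
$$T(\eta)=(2\pi)^{-n/2}h^{-n/4}\int w(x/\sqrt h)\,e^{-i\langle\eta,x\rangle}\pi(\exp x)\,dx.$$
Plancherel's theorem gives $\int\|T(\eta)v\|^2d\eta=\|v\|^2$. Therefore
$$M:=\int T(\eta)^*\operatorname{Op}_h\big(Q(h\eta,\cdot)\big)T(\eta)\,d\eta\ \ge\ -\sup_\eta\ell_h\big(Q(\eta,\cdot)\big).$$
It remains to show that $\|M-\operatorname{Op}_h(f)\|\le Ch\|Q\|_*$.

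Write $Q(\eta,\xi)=\iint\check Q(a,b)e^{i\langle\eta,a\rangle+i\langle\xi,b\rangle}da\,db$. A second use of Plancherel's theorem gives, with $t=\sqrt h$,
$$M=\iiint\check Q(a,b)\,w(z+\tfrac{ta}2)\,w(z-\tfrac{ta}2)\,\pi\big(e^{-tz+ha/2}e^{hb}e^{tz+ha/2}\big)\,dz\,da\,db .$$
Replace $\check Q$ by $R(a,b)=\check Q(a,b)\kappa_1(\sqrt h\,a,\sqrt h\,b)$, where $\kappa_1$ equals $1$ near $0$ and is supported in $|a|+|b|<1$. This changes $M$ by at most $\|\check Q-R\|_{L^1}\le Ch\|Q\|_*$. Moreover,
$$|\partial^\alpha R(a,b)|\le C\|Q\|_*(1+|a|+|b|)^{-2n-3}\qquad(|\alpha|\le2).\tag{3}$$

Near the origin define $\Psi(x,a,c)=\log(e^{x-a/2}e^ce^{-x-a/2})$ and $J=\det\partial_c\Psi$. Since $\Psi(x,0,0)=0$, we can write
$$\Psi(x,a,c)=L(x,a,c)\cdot(a,c),$$
where $L$ is a smooth family of linear maps and $L(0)\cdot(a,c)=c-a$. After shrinking the neighbourhood, $\Psi(x,a,\cdot)$ is a diffeomorphism onto a set containing a fixed ball about $0$, and every value of $L$ satisfies
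$$|a|+|c|\le3\big(|a|+|L\cdot(a,c)|\big)\quad\text{for all }a,c.\tag{4}$$

Substitute $hb=\Psi(\sqrt h\,z,ha,hc)$. The group element in the integral becomes $\exp(hc)$. By (4), the new integrand is supported in $E=\{|a|+|c|\le3h^{-1/2}\}$.

Now keep $h$ and $R$ fixed, and let $t$ vary in $[-\sqrt h,\sqrt h]$. Put
$$b_t=L(tz,t^2a,t^2c)\cdot(a,c),$$
$$I(t,a,c)=\int R(a,b_t)\,J(tz,t^2a,t^2c)\,w(z+\tfrac{ta}2)\,w(z-\tfrac{ta}2)\,dz .$$
We have shown that
$$M=\int_EI(\sqrt h,a,c)\,\pi(\exp hc)\,da\,dc+O(h\|Q\|_*).$$

Let $\lambda=1+|a|+|c|$. On $E$, with $|z|\le1$, the first $t$-derivative of $(tz,t^2a,t^2c)$ is $O(1)$ and the second is $O(\lambda)$. Thus $\partial_t^jb_t=O(\lambda^j)$ for $j=1,2$. Together with (3) and (4), this gives
$$|\partial_t^2I|\le C\|Q\|_*\lambda^{-2n-1}.$$
The substitution $z\mapsto-z$ shows that $I$ is even in $t$. So $I(\sqrt h,a,c)$ differs from $I(0,a,c)=R(a,c-a)$ by $O(h\|Q\|_*)$ in $L^1(E)$. Finally, $R(a,c-a)$ is supported in $E$, and $\int\check Q(a,c-a)\,da=\check f(c)$. ∎

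Suppose $f\ge0$ everywhere. Take $Q(\eta,\xi)=f(\eta)\zeta(\xi)^2$, with $\zeta$ real and equal to $1$ on $\operatorname{supp}f$. Lemma 7 and (1) give
$$\ell_h(f)\le Ch\|f\|_* .\tag{5}$$

## 4. Positivity on the wave front set

Now let $\mathfrak g$ be reductive. Call a point of $\dot{\mathfrak g}^*$ *good* if it has a neighbourhood $U$ such that (5) holds for all real $f\in C_c^\infty(U)$ with $f\ge0$ on $W$.

**Proposition 8.** *Every point of $\Omega$ is good.*

The good set is open. It is $G$-invariant by (2), and it contains the complement of $W$ by Lemma 5(i).

We need one preliminary observation. If a real $f$ is supported in a fixed compact set $K$ of good points, and $f\ge-\rho$ on $W$ with $\rho\ge0$, then
$$\ell_h(f)\le\rho+Ch\|f\|_* .\tag{6}$$
For $\rho=0$, use a partition of unity. In general we may assume $\rho\le\sup|f|$. Choose $\mu=\sin^2\vartheta$ equal to $1$ on $K$, with $\vartheta$ smooth and compactly supported in the good set. Apply the case $\rho=0$ to $f+\rho\mu$. Then use $\operatorname{Op}_h(\mu)\le1+Ch^2$, which follows from (1) applied to $\cos\vartheta$.

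*Proof of Proposition 8.*

**Step 1: choice of an orbit.** Identify $\mathfrak g^*$ with $\mathfrak g$ by a nondegenerate invariant form. There are finitely many nilpotent $G$-orbits. Each is an embedded submanifold whose boundary consists of orbits of smaller dimension, and every nonzero nilpotent element belongs to an $\mathfrak{sl}_2$-triple (see [CM]).

Suppose the set $Z$ of points of $\Omega$ that are not good is nonempty. It is invariant and contained in $W\cap\Omega\subset\mathcal N$. Choose $e\in Z$ whose orbit has maximal dimension. Near $e$, the set $Z$ coincides with $G\cdot e$. We shall prove that $e$ is good.

**Step 2: coordinates.** Choose an $\mathfrak{sl}_2$-triple $(e,H,e^-)$. Let $\mathfrak g=\bigoplus\mathfrak g_j$ be the eigenspace decomposition of $\operatorname{ad}H$, so that $e\in\mathfrak g_2$. Use a Euclidean norm making the $\mathfrak g_j$ orthogonal. Put
$$V=\ker\operatorname{ad}e^-\subset\mathfrak g_{\le0},\qquad\mathfrak n=\mathfrak g_{<0}.$$
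Choose $\operatorname{ad}H$-stable complements $\mathfrak m_0\subset\mathfrak g_0$ and $\mathfrak m_+\subset\mathfrak g_{>0}$ to the kernel of $\operatorname{ad}e$ in those spaces.

By $\mathfrak{sl}_2$-theory, $\mathfrak g=[\mathfrak g,e]\oplus V$, and $\operatorname{ad}e$ maps $\mathfrak n\oplus\mathfrak m_0\oplus\mathfrak m_+$ isomorphically onto $[\mathfrak g,e]$. Hence
$$\Phi(x,y,z,\sigma)=e^{\operatorname{ad}x}e^{\operatorname{ad}(y+z)}(e+\sigma),\qquad(x,y,z,\sigma)\in\mathfrak n\times\mathfrak m_0\times\mathfrak m_+\times V,$$
restricts to a diffeomorphism from a product $\mathcal B$ of small balls onto a neighbourhood of $e$ in $\Omega$. We regard functions compactly supported in $\mathcal B$ as functions on $\mathfrak g^*$.

By transversality, $e$ is isolated in $Z\cap(e+V)$. After shrinking $\mathcal B$, invariance shows that **every point of the chart with $\sigma\ne0$ is good**. Invariance of $W$ shows that a point of the chart lies in $W$ exactly when
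$$\sigma\in W_V:=\{\sigma\in V:e+\sigma\in W\}.$$
Note that $0\in W_V$.

Let $A=\operatorname{Ad}\exp(\frac{\log2}2H)$, which acts on $\mathfrak g_j$ by $2^{j/2}$, and let $B=A/2$. Then $Be=e$, and
$$B\Phi(x,y,z,\sigma)=\Phi(Ax,y,Az,B\sigma),\qquad|Az|\ge\sqrt2\,|z|,\qquad|B\sigma|\le\tfrac12|\sigma|.$$
Since $W$ is an invariant cone, $BW_V=W_V$. By (2),
$$\ell_h(f)=\ell_{2h}(f\circ B).\tag{7}$$
Finally, if $*$ denotes the Campbell–Hausdorff product on the nilpotent algebra $\mathfrak n$, then
$$e^{\operatorname{ad}x'}\Phi(x,y,z,\sigma)=\Phi(x'*x,y,z,\sigma).\tag{8}$$

Fix a small $\epsilon>0$ and a cutoff $\chi=\psi(x,z)\beta(y)\omega(\sigma)$, where:

- $\psi=\sin^2\vartheta$ for a smooth real $\vartheta$; it equals $1$ when $|x|,|z|\le\epsilon$ and is supported in $\{|x|,|z|<\sqrt2\,\epsilon\}$;
- $\beta$ and $\omega$ take values in $[0,1]$, equal $1$ on the $\epsilon$-ball, and are supported in the $2\epsilon$-ball.

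All supports below lie within $O(\epsilon)$ of the origin. We take $\epsilon$ so small that they lie in $\mathcal B$.

**Step 3: functions of the transverse variable.** We claim that if $q$ is smooth and real on $V$, with $q(0)=0$ and $q\ge-\rho$ on $W_V$, then
$$\ell_h(\chi q)\le\rho+Ch\|q\|_* .\tag{9}$$

Put $q_k=q\circ B^k$, $h_k=2^kh$ and $\lambda_k=\ell_{h_k}(\chi q_k)$. Each $q_k$ is at least $-\rho$ on $W_V$. Because $q(0)=0$ and $\|B|_V\|\le\frac12$, on a fixed ball we have
$$\|q_k\|_*\le C2^{-k}\|q\|_* .\tag{10}$$

Suppose $h_{k+1}\le1$. By (7), $\lambda_k=\ell_{h_{k+1}}(F)$, where
$$F=\psi(Ax,Az)\,\beta(y)\,\omega(B\sigma)\,q_{k+1}(\sigma).$$
Choose $x_1,\dots,x_J$ in the compact set $\{|Ax|\le\sqrt2\,\epsilon\}$ so that the sets $\{|(-x_j)*x|<\epsilon\}$ cover it. The support of $\chi\circ B$ is then covered by the following open subsets of $\mathcal B$:
$$U_0=\{|\sigma|>\epsilon/2\},\qquad U_j=\{|(-x_j)*x|<\epsilon,\ |\sigma|<\epsilon\}\quad(1\le j\le J).$$
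This cover does not depend on $k$, $h$ or $q$.

For $j\ge1$ put
$$f_j=\psi((-x_j)*x,z)\,\beta(y)\,\omega(\sigma)\,q_{k+1}(\sigma).$$
By (8) and (2), $\ell_{h_{k+1}}(f_j)=\lambda_{k+1}$. On $U_j$ we have $\omega(\sigma)=\omega(B\sigma)=1$. Also, $\psi(Ax,Az)\ne0$ forces $|z|<\epsilon$. Hence
$$F=\psi(Ax,Az)\,f_j\quad\text{on }U_j.$$

Put $f_0=(1-\omega(4\sigma))F$. It equals $F$ on $U_0$, is supported in a fixed compact set of good points, and is at least $-\rho$ on $W$. By (6) and (10),
$$\ell_{h_{k+1}}(f_0)\le\rho+Ch_{k+1}2^{-k}\|q\|_*=\rho+2Ch\|q\|_* .$$

Lemma 6 and (10) now give, with constants independent of $k$,
$$\lambda_k\le\max\big(\lambda_{k+1},\ \rho+Ch\|q\|_*\big)+C2^kh^2\|q\|_* .$$
Stop at the index $k_0$ with $\frac12<h_{k_0}\le1$. There the trivial bound gives $\lambda_{k_0}\le C2^{-k_0}\|q\|_*\le2Ch\|q\|_*$. Since $\sum_{k<k_0}2^kh^2\le h$, iteration proves (9).

**Step 4: general functions.** Write $v=(x,y,z)$. Choose a smooth $\zeta\ge0$ supported in $\{\chi=1\}$ and equal to $1$ on a neighbourhood $U$ of $e$. Let $f\in C_c^\infty(U)$ be real and nonnegative on $W$. Extend its coordinate expression $f(v,\sigma)$ by zero.

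For fixed $v$, put
$$\rho_v=f(v,0)\ge0,\qquad q_v(\sigma)=f(v,\sigma)-\rho_v .$$
By (9), $\rho_v+\operatorname{Op}_h(\chi q_v)\ge-Ch\|f\|_*$, uniformly in $v$. Multiply on both sides by $\operatorname{Op}_h(\zeta)$ and use (1). This gives
$$\ell_h\big(\xi\mapsto\zeta(\xi)^2f(v,\sigma(\xi))\big)\le Ch\|f\|_* .$$
Apply Lemma 7 to
$$Q(\eta,\xi)=\zeta(\eta)\,\zeta(\xi)^2f\big(v(\eta),\sigma(\xi)\big).$$
Since $Q(\xi,\xi)=f(\xi)$, we obtain (5). Thus $e$ is good, a contradiction. ∎

## 5. Proofs of Theorem 2 and Corollary 3

*Proof of Theorem 2.* Choose a real $\varphi\in C_c^\infty(\dot{\mathfrak g}^*)$ such that the functions $\varphi_j=\varphi(2^{-j}\cdot)$ satisfy $\sum_{j\ge0}\varphi_j^2=1$ for $|\xi|\ge1$. Choose $0\le\tilde\varphi\in C_c^\infty(\dot{\mathfrak g}^*)$ equal to $1$ near $\operatorname{supp}\varphi$, and put $p_j=\tilde\varphi(2^{-j}\cdot)p$.

The functions $2^{-jm}p_j(2^j\cdot)$ are bounded in $C^\infty$ and supported in a fixed compact set. Take $h=2^{-j}$. Use (5) in case (a), and Proposition 8 with (6) in case (b). In either case
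$$\operatorname{Op}(p_j)\ge-C2^{j(m-1)}.$$

Let $r=(m-1)/2$. The operators
$$\operatorname{Op}(\varphi_j)\operatorname{Op}(p_j)\operatorname{Op}(\varphi_j)-\operatorname{Op}(\varphi_j^2p),\qquad2^{j(m-1)}\big(\operatorname{Op}(\varphi_j)^2-\operatorname{Op}(\varphi_j^2)\big)$$
have norm $O(2^{-j})$ from $\mathcal H^r$ to $\mathcal H^{-r}$. For the first, $2^jp_j$ is bounded in $S^{m+1}$ and the Poisson bracket terms in (C2) cancel. For the second, $2^{jm}\varphi_j$ is bounded in $S^m$.

Summing over $j\le J$ gives
$$\Big\langle\operatorname{Op}\Big(\sum_{j\le J}\varphi_j^2p\Big)u,u\Big\rangle\ge-C\Big\langle\operatorname{Op}\Big(\sum_{j\le J}2^{j(m-1)}\varphi_j^2\Big)u,u\Big\rangle-C\|u\|_r^2\ge-C'\|u\|_r^2,$$
because the second sum is bounded in $S^{m-1}$. As $J\to\infty$, the first sum converges in $S^{m+1}$ to $p$ minus a symbol supported in the unit ball. The theorem follows from (C1). ∎

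*Proof of Corollary 3.* Theorem 2 and (C1) give 1⇒2, and 2⇒3 is trivial.

Assume 3, with $\varepsilon\le1$, and suppose $\operatorname{Re}p_m(\xi_0)<0$. Take a real cutoff $\chi$ equal to $1$ near $\xi_0$ and compactly supported in $\{\operatorname{Re}p_m<0\}$. Put $f=\chi\,(-\operatorname{Re}p_m)^{-1/2}$. Apply 3 to $u=\operatorname{Op}(f_h)v$ and multiply by $h^m$. By (C2),
$$\|\operatorname{Op}_h(\chi)v\|^2\le Ch^\varepsilon\|v\|^2.$$
Lemma 5(ii) gives $\xi_0\notin W$. This proves 1.

For the last assertion, compose with elliptic operators to reduce to $m=1$ and $s=0$. Then apply 1⇔2 to $\pm P$ and $\pm iP$. ∎

## 6. Proof of Theorem 1

We may assume that $T=t_1-t_0>0$ and that $U$ is conic. Multiplying $P$ on the left by $\operatorname{Op}(\langle\xi\rangle^{1-m})$ reduces the problem to $m=1$. Since $a=0$ on $\gamma$, this only reparametrizes $\gamma$, preserving its orientation.

Next multiply $p$ by a nonnegative cutoff that is homogeneous of degree $0$ at infinity, equals $1$ conically near $\gamma$, and is supported in a closed subcone of $U\cup\{0\}$. This does not affect the hypotheses along $\gamma$. In both cases (a) and (b), Theorem 2 now gives
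$$\operatorname{Im}\langle Pv,v\rangle\ge-K_1\|v\|^2\qquad(v\in\mathcal H^{1/2}).\tag{11}$$

Since $u$ lies in some Sobolev space, it suffices to prove, for $r\le s$, that
$$\gamma\cap WF_{r-1/2}(u)=\emptyset\quad\Longrightarrow\quad\gamma\cap WF_r(u)=\emptyset .$$
After applying to $u$ a microlocal cutoff equal to $1$ near $\gamma$, we may assume that $u\in\mathcal H^{r-1/2}$.

The flow $e^{tH_a}$ commutes with dilations. Choose a smooth $\phi\ge0$, homogeneous of degree $0$, positive at $\gamma(t_1)$, and supported in a small cone about that point. For a constant $\beta$ to be chosen, set
$$g=\int_0^Te^{-\beta t}\,\phi\circ e^{tH_a}\,dt.$$
Then $g>0$ on $\gamma$, and integration by parts gives $H_ag\ge\beta g-\phi$. If the cone is small enough, $\operatorname{supp}\phi$ misses $WF_r(u)$ and $\operatorname{supp}g$ misses $WF_r(Pu)$.

Let $\theta$ vanish near $0$ and equal $1$ for $|\xi|\ge1$. For $0<\varepsilon\le1$ put
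$$w_\varepsilon=\theta(\xi)|\xi|^r(1+\varepsilon|\xi|)^{-1},\qquad c=gw_\varepsilon,\qquad d=\phi w_\varepsilon,\qquad C_\varepsilon=\operatorname{Op}(c).$$
The symbols $c,d$ belong to $S^{r-1}$ and are bounded in $S^r$ uniformly in $\varepsilon$. In particular $C_\varepsilon u\in\mathcal H^{1/2}$, and all pairings below are defined.

For $|\xi|\ge1$ we have $|H_aw_\varepsilon|\le K_2w_\varepsilon$, with $K_2$ independent of $\varepsilon$. Take $\beta=K_1+K_2+2$. Then, for $|\xi|\ge1$,
$$cH_ac\ge(\beta-K_2)c^2-cd\ge(K_1+1)c^2-d^2 .$$
Theorem 2(a), applied in $S^{2r}$ and extended to $u$ by density, together with (C2), yields
$$\langle\operatorname{Op}(cH_ac)u,u\rangle\ge(K_1+1)\|C_\varepsilon u\|^2-\|\operatorname{Op}(d)u\|^2-C\|u\|_{r-1/2}^2 .\tag{12}$$

By (C2), $C_\varepsilon[C_\varepsilon,P]-i\operatorname{Op}(c\{p,c\})$ has order $2r-1$, uniformly in $\varepsilon$. Hence
$$\operatorname{Im}\langle C_\varepsilon Pu,C_\varepsilon u\rangle=\operatorname{Im}\langle PC_\varepsilon u,C_\varepsilon u\rangle+\langle\operatorname{Op}(cH_ac)u,u\rangle+O(\|u\|^2_{r-1/2}).$$
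Combining this with (11) and (12), we obtain
$$\|C_\varepsilon u\|^2\le\|C_\varepsilon Pu\|\,\|C_\varepsilon u\|+\|\operatorname{Op}(d)u\|^2+C\|u\|^2_{r-1/2}.$$
By (C3), $C_\varepsilon Pu$ and $\operatorname{Op}(d)u$ are bounded in $\mathcal H$. So is $C_\varepsilon u$. A weak limit as $\varepsilon\to0$ gives $\operatorname{Op}(\theta g|\xi|^r)u\in\mathcal H$. This symbol is elliptic of order $r$ along $\gamma$, so $\gamma\cap WF_r(u)=\emptyset$. ∎

## 7. Proof of Theorem 4

Composing $P$ on both sides with elliptic operators, we may assume $m=1$ and $s=0$. We may also assume $\varepsilon:=1-\delta\in(0,1]$. Put $\xi_0=\gamma(t_0)$ and suppose that no such $u$ exists. We shall deduce that $\xi_0\notin W$.

**Step 1: a subelliptic estimate.** Give $\mathcal D=\{v\in\mathcal H:Pv\in\mathcal H\}$ the graph norm. By (C2), operators with symbols in $S^0$ preserve $\mathcal D$. Applying a conic cutoff equal to $1$ near $\xi_0$ and to $0$ near $\gamma(t_1)$, we see that $\xi_0\notin WF_\varepsilon(v)$ for every $v\in\mathcal D$.

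Choose $\psi_j\in S^0$, each equal to $1$ at infinity in a cone about $\xi_0$, with conic supports shrinking to the ray through $\xi_0$. The closed convex symmetric sets $\{v:\|\operatorname{Op}(\psi_j)v\|_\varepsilon\le k\}$ cover $\mathcal D$. By Baire's theorem, for some $j$,
$$\|\operatorname{Op}(\psi_j)v\|_\varepsilon\le C(\|Pv\|+\|v\|).$$

Let $U$ be a small neighbourhood of $\xi_0$ and let $\chi\in C_c^\infty(U)$. Substitute $\operatorname{Op}(\chi_h)v$ for $v$. Then apply $\operatorname{Op}(\chi_h)$, which has norm $O(h^\varepsilon)$ from $\mathcal H^\varepsilon$ to $\mathcal H$. Uniformly for $\chi$ in bounded sets, we get
$$\|\operatorname{Op}_h(\chi^2)v\|\le Ch^\varepsilon\big(h^{-1}\|\operatorname{Op}_h(a\chi)v\|+\|v\|\big)\qquad(v\in\mathcal H).\tag{13}$$

**Step 2: shifting the energy.** Since $\gamma$ is not constant, $H_a(\xi_0)\ne0$. After shrinking $U$, choose real $q,\tilde a\in C_c^\infty(\dot{\mathfrak g}^*)$ with $H_qa=1$ and $\tilde a=a$ on $U$. Let $V_\tau=\exp(i\tau\operatorname{Op}_h(q)/h)$. Differentiating in $\tau$ and using (1) gives Egorov's formula, for bounded $\tau$:
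$$V_\tau\operatorname{Op}_h(f)V_{-\tau}=\operatorname{Op}_h(f\circ e^{\tau H_q})+O(h).$$

Choose $\tau_0>0$ and a real $\chi$ equal to $1$ near $\xi_0$, such that $e^{\tau H_q}(\operatorname{supp}\chi)\subset U$ for $|\tau|\le\tau_0$ and $|a|\le\tau_0/2$ on $\operatorname{supp}\chi$. Put
$$X=\operatorname{Op}_h(\chi^2),\qquad L=h^{-1}\operatorname{Op}_h(\tilde a).$$
Apply (13) to $\chi\circ e^{\tau H_q}$ and $V_\tau v$. By Egorov's formula, this replaces $a\chi$ in (13) by $(a-\tau)\chi$. Thus, for $|\tau|\le\tau_0$,
$$\|Xv\|\le Ch^\varepsilon\big(\|(L-\tau/h)v\|+\|v\|\big).\tag{14}$$
For bounded $\tau$ with $|\tau|\ge\tau_0$, the same estimate follows from (1) applied to $\chi^2/(\tilde a-\tau)$ and $\tilde a-\tau$. So (14) holds whenever $\tau/h$ is in the spectrum of $L$.

**Step 3: summing over the spectrum.** Let $R=h^{-\varepsilon/2}$, and let $E_k$ be the spectral projection of $L$ for $[kR,(k+1)R)$. By (14), $\|XE_k\|\le Ch^\varepsilon R$. By (1), $\|[L,X]\|\le C$.

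Take a Schwartz function $\varrho$ with $\int\varrho=1$ and $\operatorname{supp}\hat\varrho\subset(-1,1)$, and set
$$X'=\int\varrho(t)\,e^{itL/R}Xe^{-itL/R}\,dt.$$
Then $\|X-X'\|\le C/R$ and $\|X'E_k\|\le Ch^\varepsilon R$. Also $E_jX'E_k=0$ for $|j-k|>1$. Consequently
$$\|X\|\le C(R^{-1}+h^\varepsilon R)=O(h^{\varepsilon/2}).$$
Lemma 5(ii) gives $\xi_0\notin W$, a contradiction. ∎

## 8. The hypotheses of Theorem 1(b) are needed

Write $D_j=-i\partial_j$, and let $\xi_X$ be the linear symbol with $\operatorname{Op}(\xi_X)=X$. Fix a nonzero $\varphi\in C_c^\infty(-1,1)$, and a smooth $\theta$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Each example specifies a basis of $-i\,d\pi(\mathfrak g)$ with a distinguished element $X_0$. Quadratic monomials in $x,D$ are symmetrized.

**A. An irreducible representation of a nilpotent group.** On $L^2(\mathbb R^2)$ take the basis
$$1,\ x_1,\ x_2,\ x_1^2,\ x_1x_2,\ D_1,\ D_2,\ x_2D_1,\ X_0=x_2^2 .$$
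The corresponding nilpotent group acts by translations, shears and quadratic phases. It acts irreducibly, since it contains the Heisenberg group. Put
$$p=\xi_{x_2D_1}-i\xi_{x_1},\qquad u=\theta(x_2)\,e^{-x_1^2/(2x_2)}.$$
Since $\operatorname{Op}(\xi_{x_1}^2-\xi_{x_1^2})=0$, we have $\operatorname{Im}p=0$ on $W$.

**B. A reducible representation of a reductive group.** Let $Mp(4,\mathbb R)\times\mathbb R^2$ act on $\bigoplus_{k\ge1}L^2(\mathbb R^2)$. On the $k$-th summand use the oscillator representation, with central generators $Z_1=k^2$ and $Z_2=k$. The basis consists of $X_0=Z_1$, $Z_2$, $x_2^2-Z_1$, and the quadratic monomials other than $x_2^2$. Put
$$p=\xi_{Z_1}\xi_{x_2D_1}-i\xi_{Z_2}\xi_{x_1x_2},\qquad u=\big(\varphi(x_2-k)\,e^{-x_1^2/(2k)}\big)_{k\ge1}.$$
Since $Z_2^2=Z_1$, again $\operatorname{Im}p=0$ on $W$.

**C. A sign on the orbit closure only.** Let $Mp(4,\mathbb R)\times Mp(2,\mathbb R)$ act by the tensor product of the even oscillator representations, in the variables $(x_1,x_2)$ and $x_3$. This representation is irreducible. Use the quadratic monomials of the two factors as a basis, with $X_0=x_2^2$. Put
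$$p=\xi_{x_2^2}\xi_{x_2D_1}-i\xi_{x_3^2}\xi_{x_1x_2},\qquad u=\theta(|x_2|)\,\varphi(x_3^2-|x_2|)\,e^{-x_1^2x_3^2/(2x_2^2)}.$$
Here $\operatorname{Im}p$ vanishes on the closed invariant set $\mathfrak{sp}(4,\mathbb R)^*\times\{0\}$.

**Verification.** In each case, direct computation gives $\operatorname{Op}(p)u=0$ and $u\in X_0\mathcal H\subset\mathcal H^{-1}$, while $u\notin\mathcal H$.

Let $\lambda=|x_2|$ in A and C, and $\lambda=k$ in B, so that $X_0=\lambda^2$. We estimate derivatives and multiples of $u$, allowing polynomial factors in $x_1/\sqrt\lambda$, which the Gaussian absorbs. Multiplication by $x_2$ costs $O(\lambda)$. Every other $x_j$, and every $D_j$, costs $O(\lambda^{1/2})$. In B, the operators $Z_2$ and $x_2^2-Z_1$ cost $O(\lambda)$.

Every basis element $X\ne X_0$ therefore costs $O(\lambda^{3/2})$, and
$$X^{4l}u\in X_0^{3l+1}\mathcal H\subset\mathcal H^{-3l-1}\qquad(l\ge1).$$
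By (C3), $WF_{l-1}(u)\subset\{\xi_X=0\}$ for every $l$. Thus $WF(u)$ lies in the line
$$\mathcal L=\{\xi:\xi_X=0\text{ for all basis elements }X\ne X_0\}.$$

Since $u\notin\mathcal H$, there is a point $\xi_0\in WF_0(u)\subset\mathcal L\cap W$. At this point $\operatorname{Re}p=0$. Since $i[x_2D_1,x_1x_2]=x_2^2$, we also have $H_{\operatorname{Re}p}\,\xi_{x_1x_2}\ne0$ there. The null bicharacteristic through $\xi_0$ therefore leaves $\mathcal L$, and hence $WF(u)$, immediately.

So the conclusion of Theorem 1 fails in all three examples. In C, the line $\mathcal L$ lies in $\mathfrak{sp}(4,\mathbb R)^*\times\{0\}$, so $\operatorname{Im}p$ vanishes on the closure of the orbit containing the bicharacteristic. The same curves, with the symbol $\operatorname{Re}p$, satisfy the hypotheses of Theorem 4.
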